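\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\taut}{\tau\!\tau}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\title{Crossing invariance at $c=1$ without the connection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrylenko and Santachiara proved that a product of two Painlev\'e VI tau functions, averaged against a weakly invariant distribution on the monodromy manifold, is single-valued and crossing invariant. Their argument uses the closed formula for the connection constant of the tau function. We give a short proof in which this constant is never computed. For unitary monodromy, the logarithmic differential of the product is a one-form that makes no reference to a channel, and the remaining constant is fixed by symmetry. Crossing symmetry of the analytic Liouville theory then follows from an integral over a torus.
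\end{abstract}

\section{Introduction}

A four-point function of a two-dimensional CFT can be expanded in conformal blocks in several channels, and the bootstrap requires the expansions to agree. At $c=1$ this requirement has solutions of very different kinds, such as the Ashkin-Teller model \cite{Zam}, the Runkel-Watts theory \cite{RW} and the analytic Liouville theory \cite{RS}. Gavrylenko and Santachiara \cite{GS} obtained correlators of all three from one theorem. They form a product $\taut$ of a holomorphic and an antiholomorphic isomonodromic tau function, and show that its average against any weakly invariant distribution is crossing invariant.

The difficult point is that $\taut$ has the same normalization in the two channels. In \cite{GS} this is taken from two earlier results. One is the formula for the connection constant, the ratio of the two expansions of a single tau function, which was conjectured in \cite{ILT} and proved in \cite{ILP}. It involves the generating function of the canonical transformation between the channels, essentially the volume of a hyperbolic tetrahedron. The other is an identity \cite[(4.9)]{ILT} by which this function cancels from a product of two connection constants. Generating functions also underlie the later works \cite{BK1,DDG}. For Liouville theory at rational $c\leq1$ there is a different route, through explicit fusion kernels \cite{RT}.

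Here we prove the theorem of \cite{GS} without computing the quantity that cancels. Three tools are borrowed. The one-form of Section~\ref{sec:form} is twice the real part of the form of Its, Lisovyy and Prokhorov \cite{ILP}, who built on \cite{Mal,Ber} and found its dependence on the cross-ratio. The degeneration into two hypergeometric systems is due to Jimbo \cite{Jim}, and we use it in Riemann-Hilbert form, as in \cite{ILP}. That the three-point form integrates to Barnes functions is known from \cite{ILP,BK2}. We prove the versions of all three that we need. A related use of unitary monodromy, to produce a real potential for a canonical one-form, appears in \cite{MT}.

What we add is the reduction to unitary monodromy near one symmetric point. There the real part of the one-form is visibly the same in both channels, its three-point value follows from Gauss's summation formula, and the constant of integration is forced to be $1$.

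\section{Tau functions and $c=1$ conformal blocks}

\subsection{Fuchsian systems}

Consider the $2\times2$ system
\begin{equation}\label{sys}
\partial_zY=\Big(\frac{A_0}{z}+\frac{A_t}{z-t}+\frac{A_1}{z-1}\Big)Y,\qquad \det Y=1,\qquad A_\infty=-A_0-A_t-A_1,
\end{equation}
where $A_\nu$ has eigenvalues $\pm\theta_\nu$ and $2\theta_\nu\notin\mathbb Z$. For $0<t<1$ we fix $Y$ in the upper half-plane. A positive turn around $\nu$ sends $Y$ to $YM_\nu$, and $M_\infty M_1M_tM_0=1$.\footnote{This is the ordering of \cite{ILT}. The matrices of \cite{GS} are the transposes of ours.} The monodromy data $P$ consist of $\bt=(\theta_0,\theta_t,\theta_1,\theta_\infty)$ and the $M_\nu$ up to common conjugation. A generic $P$ has coordinates $(\bt,\sigma,s)$, defined in Section~\ref{sec:coord}. If $t$ varies while the $M_\nu$ and the normalization of $Y$ at infinity stay fixed, then
\begin{equation}\label{iso}
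\partial_tY=-\frac{A_t}{z-t}\,Y .
\end{equation}
A tau function of this family is a non-zero solution of
\begin{equation}\label{H}
\partial_t\log\tau=H,\qquad H=\frac{\tr A_0A_t}{t}+\frac{\tr A_1A_t}{t-1}.
\end{equation}

\subsection{The conformal block expansion}

Let $\mc B(\bt;\sigma;t)=t^{\sigma^2-\theta_0^2-\theta_t^2}(1+O(t))$ be the $c=1$ conformal block with external dimensions $\theta_\nu^2$ and internal dimension $\sigma^2$. With $G$ the Barnes function, put
\begin{gather}
\tau(P;t)=\sum_{n\in\mathbb Z}s^n\,C(\bt;\sigma+n)\,\mc B(\bt;\sigma+n;t),\label{series}\\
C(\bt;\sigma)=\frac{\prod_uG(1+u+\sigma)G(1+u-\sigma)}{G(1+2\sigma)G(1-2\sigma)\prod_\nu G(1+2\theta_\nu)}.
\end{gather}
Here and below $u$ runs over the four numbers $\theta_t\pm\theta_0$, $\theta_1\pm\theta_\infty$. We use two published results, which are also the starting point of \cite{GS}.

\begin{enumerate}
\item[(I)] For $2\sigma\notin\mathbb Z$, $s\neq0$ and $0<|t|<1$, the series \eqref{series}, expanded in powers of $t$, converges absolutely and locally uniformly. For generic $P$ it is a tau function of the family with monodromy $P$. This was found in \cite{GIL} and proved in \cite{ILTe,GL}.\footnote{In \cite{GL} the series is, up to an elementary factor, the expansion in principal minors of a Fredholm determinant with geometrically decreasing matrix entries, which gives the convergence.}
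\item[(II)] The tau function continues holomorphically to the universal cover of $\mathbb C\setminus\{0,1\}$. Where it does not vanish, the system with data $(P,t)$ exists, is unique up to conjugation, and depends analytically on $(P,t)$ \cite{Miwa,Mal}.
\end{enumerate}
Neither result compares the normalizations of different channels. The function studied in \cite{GS} is
\begin{equation}\label{tt}
\taut(P;t)=\tau(\bt,\sigma,s;t)\;\tau(-\bt,\sigma,s^{-1};\bar t\,).
\end{equation}
Its structure constants factorize as $C(\bt;\sigma)C(-\bt;\sigma)=\Phi(\theta_0,\theta_t,\sigma)\Phi(\sigma,\theta_1,\theta_\infty)$, where
\begin{equation}\label{Phi}
\Phi(v_1,v_2,v_3)=\frac{\prod_{\pm,\pm}E(v_1\pm v_2\pm v_3)}{E(2v_1)E(2v_2)E(2v_3)},\qquad E(v)=G(1+v)G(1-v).
\end{equation}

\section{The monodromy manifold}

\subsection{Coordinates and braids}\label{sec:coord}

This subsection is standard, see \cite{Jim} and \cite[Section 3.2]{ILT}. Put $p_\nu=2\cos2\pi\theta_\nu$ and
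\[
x=\tr M_tM_0=2\cos2\pi\sigma,\qquad y=\tr M_1M_t=2\cos2\pi\rho,\qquad q=\tr M_1M_0-\tr M_t^{-1}M_1M_tM_0 .
\]
The monodromy manifold $\mc M$ is the Jimbo-Fricke hypersurface in the variables $(\bt,x,y,q)$:
\begin{equation}\label{gram}
q^2=\Delta,\qquad \Delta=\det\begin{pmatrix}2&p_0&x&p_\infty\\p_0&2&p_t&y\\x&p_t&2&p_1\\p_\infty&y&p_1&2\end{pmatrix}.
\end{equation}

Let $2\sigma\notin\mathbb Z$ and choose a basis in which $M_tM_0=e^{2\pi iS}$, $S=\diag(\sigma,-\sigma)$. The diagonal entries of $M_t$ and $M_1$ are then determined by $(\bt,\sigma)$. In terms of $w_+=(M_t)_{12}(M_1)_{21}$ and $w_-=(M_t)_{21}(M_1)_{12}$,
\begin{equation}\label{yq}
y=y_0(\bt,\sigma)+w_++w_-,\qquad q=2i\sin2\pi\sigma\,(w_+-w_-).
\end{equation}
The conditions $\det M_t=\det M_1=1$ fix $w_+w_-$, and $s$ is the remaining parameter:
\begin{equation}\label{s}
w_\pm=D_\pm s^{\pm1},\qquad D_\pm=-\frac4{\sin^22\pi\sigma}\prod_u\sin\pi(u\mp\sigma).
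\end{equation}
We call $P$ \emph{generic} if $2\sigma\notin\mathbb Z$ and $D_+D_-\neq0$. For each $\bt$ this excludes finitely many values of $x$. The generic points form a connected complex manifold. On it $(\sigma,s)$ is defined up to $\sigma\mapsto\sigma+1$ and $(\sigma,s)\mapsto(-\sigma,s^{-1})$, and both changes preserve \eqref{tt}.

We need two elements of the braid group $\mathbb B_4$, which acts on $\mc M$. The full twist $b_{0t}^2$ conjugates $M_0$ and $M_t$ by $M_tM_0$, so it sends $s$ to $e^{4\pi i\sigma}s$. The crossing move $b_{st}$ sends $P$ to the monodromy $\tilde P$ of $Y(1-z)$, whose moving singularity is $1-t$. Explicitly, $(\tilde M_0,\tilde M_t,\tilde M_1)=(M_t^{-1}M_1M_t,M_t,M_0)$, that is,
\begin{equation}\label{cross}
\tilde P=(\tilde\bt,y,x,-q),\qquad \tilde\bt=(\theta_1,\theta_t,\theta_0,\theta_\infty).
\end{equation}

\subsection{A small set of unitary monodromies}\label{sec:U}

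Let $\mc U\subset\mc M$ be the set where the six numbers $\theta_\nu,\sigma,\rho$ are real and differ from $1/10$ by less than a small $\delta$. All its points are generic. On $\mc U$ the matrix in \eqref{gram} is positive definite. It is therefore the Gram matrix, for the scalar product $\tr AB^\dagger$, of four points $1$, $M_0$, $M_tM_0$, $M_1M_tM_0$ of the sphere $SU(2)$, and we may take $M_tM_0=e^{2\pi iS}$. Transposing $M_t$ and $M_1$ at fixed $M_tM_0$ exchanges $w_\pm$ and reverses $q$. So every point of $\mc U$ is represented by matrices in $SU(2)$, which can be chosen smoothly.

The set $\mc U$ consists of two cubes with coordinates $(\bt,\sigma,\rho)$, one for each sign of $q$, and $b_{st}$ exchanges them. Since $q\neq0$, these are also local complex coordinates on $\mc M$. Hence a holomorphic function that vanishes on $\mc U$ vanishes near $\mc U$.

On $\mc U$ the function $\taut$ is a squared modulus. Indeed, let $N(\sigma)=C(-\bt;\sigma)/C(\bt;\sigma)$. The relation $G(1+v)=\Gamma(v)G(v)$ and Euler's reflection formula give
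\[
\frac{N(\sigma+1)}{N(\sigma)}=\prod_u\frac{\Gamma(1-u+\sigma)\Gamma(u-\sigma)}{\Gamma(1+u+\sigma)\Gamma(-u-\sigma)}=\frac{D_-}{D_+},
\]
which is periodic in $\sigma$. The second factor of \eqref{tt} is thus $N(\sigma)\,\tau(\bt,\sigma,D_-/(D_+s);\bar t\,)$. Unitarity gives $w_-=\bar w_+$, that is, $D_-/(D_+s)=\bar s$. Therefore
\begin{equation}\label{mod}
\taut(P;t)=N(\sigma)\,|\tau(P;t)|^2,\qquad N(\sigma)>0,\qquad P\in\mc U .
\end{equation}
Reversing $q$ replaces $s$ by $\bar s$. So for $0<t<1$ the function \eqref{mod} does not depend on the sign of $q$.

\section{A channel-independent one-form}\label{sec:form}

\subsection{Definition}

Take a smooth family of Fuchsian systems with three or four singular points, exponents $0<\theta_\nu<\frac12$ and irreducible monodromy in $SU(2)$. Near each singular point,
\begin{equation}\label{loc}
Y=g_\nu\,\big(1+O(\zeta_\nu)\big)\,\zeta_\nu^{\Theta_\nu}\,U_\nu,\qquad g_\nu\in SL(2,\mathbb C),\quad U_\nu\in SU(2),
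\end{equation}
where $\Theta_\nu=\diag(\theta_\nu,-\theta_\nu)$, $\zeta_\nu=z-\nu$ and $\zeta_\infty=1/z$. In particular $A_\nu=g_\nu\Theta_\nu g_\nu^{-1}$. Let $d$ be the differential in the parameters of the family at fixed $t$, and set
\begin{equation}\label{alpha}
\alpha=2\re\sum_\nu\tr\Theta_\nu\,g_\nu^{-1}dg_\nu .
\end{equation}
If $g_\nu$ is replaced by $kg_\nu m$ with $m$ diagonal, the corresponding trace changes by
\begin{equation}\label{rule}
\tr A_\nu\,k^{-1}dk+\tr\Theta_\nu\,m^{-1}dm .
\end{equation}
Another choice of $U_\nu$, or of the branch of $\zeta_\nu^{\Theta_\nu}$, gives a unitary $m$, for which the second term is imaginary. A change $Y\mapsto kY$ has no effect because $\sum A_\nu=0$. A change $Y\mapsto YU$ with $U\in SU(2)$ does not alter the $g_\nu$. So $\alpha$ depends only on the monodromy data and on $t$.

The substitution $z\mapsto1-z$ permutes the $\zeta_\nu$ and, to leading order, changes their signs. It therefore permutes the $g_\nu$ up to diagonal unitary factors, and
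\begin{equation}\label{inv}
\alpha(\tilde P;1-t)=\alpha(P;t)
\end{equation}
as one-forms in $P\in\mc U$.

\subsection{Three singular points}

\begin{lemma}\label{three}
Let $\theta_0,\theta_1,\theta_\infty$ be close to $1/10$, and let $M_\nu\in SU(2)$ satisfy $M_\infty M_1M_0=1$ and $\tr M_\nu=2\cos2\pi\theta_\nu$. There is a system with singular points $0,1,\infty$ having these exponents and this monodromy. It depends smoothly on the data, and $\alpha=d\log\Phi(\theta_0,\theta_1,\theta_\infty)$.
\end{lemma}

\begin{proof}
A Euclidean triangle with sides $\theta_\nu$ gives non-commuting \emph{Hermitian} matrices $A_\nu$ with eigenvalues $\pm\theta_\nu$ and sum zero. The monodromy of this system has the prescribed traces. It is irreducible because $\theta_0\pm\theta_1\pm\theta_\infty\notin\mathbb Z$, so the traces determine it up to conjugation. A suitable solution $Y$, unique up to sign, thus has monodromy $M_\nu$.

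Since $A_\nu$ is Hermitian, $g_\nu=V_\nu\diag(r_\nu,r_\nu^{-1})$ with $V_\nu\in SU(2)$ and $r_\nu>0$. The diagonal of $V_\nu^{-1}dV_\nu$ is imaginary, so $\alpha=\sum_\nu\theta_\nu\,d\log r_\nu^4$.

To find $r_0$, label rows and columns by signs, and put $a=\epsilon\theta_0$, $a'=\epsilon'\theta_1$ and $f=(g_1^{-1}YU_0^{-1})_{\epsilon'\epsilon}$. The row $\epsilon'$ of $g_1^{-1}$ is a left eigenvector of $A_1$ with eigenvalue $a'$. Using $A_0^2=a^2$ and $A_0A_1+A_1A_0=\theta_\infty^2-a^2-a'^2$, we get
\[
\Big(\partial_z+\frac{a'}{z-1}\Big)\,z\,\Big(\partial_z-\frac{a'}{z-1}\Big)f=\Big(\frac{a^2}z+\frac{\theta_\infty^2-a^2-a'^2}{z-1}\Big)f .
\]
This is Riemann's equation with exponents $\pm a$ at $0$, $\{a',1-a'\}$ at $1$ and $\pm\theta_\infty$ at $\infty$. Hence
\[
f=(g_1^{-1}g_0)_{\epsilon'\epsilon}\;z^a(1-z)^{a'}\,{}_2F_1(a+a'+\theta_\infty,\,a+a'-\theta_\infty;\,1+2a;\,z).
\]
Let $z\to1$ and compare with \eqref{loc}. Gauss's summation formula gives
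\[
\big|(U_1U_0^{-1})_{\epsilon'\epsilon}\big|=r_0^{\epsilon}\,r_1^{-\epsilon'}\,\big|(V_1^{-1}V_0)_{\epsilon'\epsilon}\big|\;\frac{\Gamma(1+2a)\Gamma(1-2a')}{\prod_\pm\Gamma(1+a-a'\pm\theta_\infty)} .
\]
These numbers are non-zero, because $A_0$ and $A_1$ do not commute. Divide the product of the two relations with $\epsilon=+$ by the product of the two with $\epsilon=-$. In $SU(2)$ the entries $(\epsilon',\epsilon)$ and $(-\epsilon',-\epsilon)$ have the same modulus, so both unitary matrices drop out:
\[
r_0^4=\frac{\prod_{\pm,\pm}\gamma(\theta_0\pm\theta_1\pm\theta_\infty)}{\gamma(2\theta_0)^2},\qquad \gamma(v)=\frac{\Gamma(1+v)}{\Gamma(1-v)} .
\]
The maps $z\mapsto1-z$ and $z\mapsto1/z$ permute the $|\zeta_\nu|$ to leading order, so $r_1$ and $r_\infty$ follow by permuting the exponents. As $\gamma(-v)=1/\gamma(v)$,
\[
\alpha=\sum_{v=\theta_0\pm\theta_1\pm\theta_\infty}v\,d\log\gamma(v)\;-\sum_{v=2\theta_0,\,2\theta_1,\,2\theta_\infty}v\,d\log\gamma(v).
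\]
The formula for the logarithmic derivative of $G$ gives $v\,d\log\gamma(v)=d\log E(v)+d(v^2)$. The sum of the $v^2$ is the same over both ranges, so $\alpha=d\log\Phi$.
\end{proof}

\subsection{Four singular points}

\begin{proposition}\label{four}
Let $P\in\mc U$, $|t|<1$, $|1-t|<1$ and $\tau(P;t)\neq0$. Then $d\log\taut(P;t)=\alpha(P;t)$.
\end{proposition}

\begin{proof}
\emph{The difference is independent of $t$.} Keep the $U_\nu$ and $g_\infty$ fixed as $t$ varies. Inserting \eqref{loc} into \eqref{iso}, and for $\nu=t$ into the sum of \eqref{sys} and \eqref{iso}, we find $\partial_tg_\nu=B_\nu g_\nu$ with
\[
B_0=\frac{A_t}{t},\qquad B_1=\frac{A_t}{t-1},\qquad B_t=\frac{A_0}{t}+\frac{A_1}{t-1},\qquad B_\infty=0 .
\]
Then $\partial_t(g_\nu^{-1}dg_\nu)=g_\nu^{-1}(dB_\nu)g_\nu$, so
\[
\partial_t\sum_\nu\tr\Theta_\nu\,g_\nu^{-1}dg_\nu=\sum_\nu\tr A_\nu\,dB_\nu=dH=\partial_t\,d\log\tau .
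\]
The allowed values of $t$ form a connected set, and by \eqref{mod} $\alpha-d\log\taut$ is constant on it.

\emph{The difference tends to zero as $t\to0^+$.} Put $\kappa=\sigma^2-\theta_0^2-\theta_t^2$. All terms of \eqref{series} other than $C(\bt;\sigma)t^\kappa$ are smaller by a positive power of $t$. By (I) and Cauchy's estimate in the parameters,
\begin{equation}\label{as}
d\log\taut=d\log\big[\Phi(\theta_0,\theta_t,\sigma)\Phi(\sigma,\theta_1,\theta_\infty)\big]+2\log t\;d\kappa+o(1).
\end{equation}
We show that $\alpha$ has the same expansion. Lemma~\ref{three} gives three-point solutions $Y_{\rm in}$ and $Y_{\rm out}$ with monodromies $(M_0,M_t,e^{-2\pi iS})$ and $(e^{2\pi iS},M_1,M_\infty)$. Normalize them on the left so that
\[
Y_{\rm in}(z)=(1+O(1/z))\,z^S\quad(z\to\infty),\qquad Y_{\rm out}(z)=(1+O(z))\,z^S\quad(z\to0).
\]
At these two singular points the matrix $g$ is constant and contributes nothing to \eqref{alpha}. Label the other four by $\nu=0,t,1,\infty$, according to their monodromy, and call their matrices $g_\nu^\circ$ and $A_\nu^\circ$. Then $A^\circ_0+A^\circ_t=S$, and by Lemma~\ref{three} the sum \eqref{alpha} built from the $g^\circ_\nu$ is the first term of \eqref{as}.

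The ratio
\[
J(z)=Y_{\rm out}(z)\big[t^SY_{\rm in}(z/t)\big]^{-1}=(1+O(z))\;t^S(1+O(t/z))\,t^{-S}
\]
is holomorphic for $t<|z|<1$. Measure functions on the circle $|z|=\sqrt t$ by the sum of the norms of their Fourier coefficients. Then $J-1$ and $dJ$ are $O(t^{1/2-2\sigma}|\log t|)$, which is $O(t^{1/4})$ because $\sigma<1/8$. Let $\Pi$ be the projection on negative powers of $z$. For small $t$ the equation $R_{\rm out}=1+\Pi\big(R_{\rm out}(1-J)\big)$ is solved by iteration. Its solution is holomorphic outside the circle, and $R_{\rm in}=R_{\rm out}J$ has no negative powers, so it is holomorphic inside. For both, $R-1$ and $dR$ are uniformly $O(t^{1/4})$.

The functions $R_{\rm in}(z)\,t^SY_{\rm in}(z/t)$ and $R_{\rm out}(z)Y_{\rm out}(z)$ agree on the circle. Together they form one function $Y$, with monodromy $P$ and with $\det Y=1$ by Liouville's theorem. It has the local form \eqref{loc}, with
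\[
g_\nu=R_{\rm in}(\nu)\,t^Sg_\nu^\circ\,t^{-\Theta_\nu}\quad(\nu=0,t),\qquad g_\nu=R_{\rm out}(\nu)\,g^\circ_\nu\quad(\nu=1,\infty),
\]
so it solves the system with data $(P,t)$. Now apply \eqref{rule}. The powers of $t$ add to $\alpha$ the term
\[
2\log t\;\tr\big[(A_0^\circ+A_t^\circ)\,dS-\Theta_0\,d\Theta_0-\Theta_t\,d\Theta_t\big]=2\log t\;d\kappa .
\]
Since $t^SA_\nu^\circ t^{-S}=O(t^{-2\sigma})$, the factors $R$ add $O(t^{1/4-2\sigma})=o(1)$. So $\alpha$ has the expansion \eqref{as}.
\end{proof}

\section{Crossing invariant averages}

We use the definitions of \cite{GS}. A distribution $d\mu_{\bt}$ is a linear functional, written as an integral, on a space of test functions on the fibre of $\mc M$ over $\bt$. The test functions include $\taut(\,\cdot\,;t)$ for all $t$. A family of distributions is \emph{weakly invariant} if
\begin{equation}\label{weak}
\int d\mu_{\bt}(P)\,f(b(P))=\int d\mu_{b(\bt)}(P)\,f(P)
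\end{equation}
for all test functions $f$ and all $b\in\mathbb B_4$.

\begin{theorem}[{\cite[Theorem 1]{GS}}]\label{main}
If $d\mu_{\bt}$ is weakly invariant, then $\mc F_{\bt}(t,\bar t)=\int d\mu_{\bt}(P)\,\taut(P;t)$ is single-valued on $\mathbb C\setminus\{0,1\}$, and
\[
A)\quad \mc F_{\bt}(e^{2\pi i}t,e^{-2\pi i}\bar t)=\mc F_{\bt}(t,\bar t),\qquad\qquad B)\quad \mc F_{\bt}(t,\bar t)=\mc F_{\tilde\bt}(1-t,1-\bar t).
\]
It is enough to assume \eqref{weak} for $b=b_{0t}^2$ and $b=b_{st}$.
\end{theorem}

\begin{proof}
By \eqref{weak}, properties $A$ and $B$ are the averages of the identities
\begin{align}
\taut(P;e^{2\pi i}t)&=\taut(b_{0t}^2(P);t),\label{idA}\\
\taut(P;t)&=\taut(\tilde P;1-t).\label{idB}
\end{align}
Property $B$ turns property $A$ for $\tilde\bt$ into invariance of $\mc F_{\bt}$ under the loop around $1$. The loops around $0$ and $1$ generate the fundamental group, so single-valuedness follows too.

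Under $t\mapsto e^{2\pi i}t$ the $n$-th term of \eqref{series} gains the factor $e^{2\pi i\kappa}e^{4\pi in\sigma}$. The factor $e^{2\pi i\kappa}$ cancels in \eqref{tt}, which proves \eqref{idA} for generic $P$.

For \eqref{idB}, first take $P\in\mc U$. The substitution $z\mapsto1-z$ exchanges $A_0$ with $A_1$ and $t$ with $1-t$. So $\tau(P;t)$ and $\tau(\tilde P;1-t)$ solve the same equation \eqref{H}, and by \eqref{mod}
\[
\taut(P;t)=K(P)\;\taut(\tilde P;1-t)
\]
with $K(P)>0$ independent of $t$. By Proposition~\ref{four} and \eqref{inv},
\[
d\log K=\alpha(P;t)-\alpha(\tilde P;1-t)=0,
\]
so $K$ is constant on each cube of $\mc U$. At the centre of a cube all six coordinates are equal, and $\tilde P$ differs from $P$ only by the sign of $q$. There the non-zero function $\varphi(t)=\taut(P;t)$ satisfies $\varphi(t)=K\varphi(1-t)$ for $0<t<1$. Hence $K^2=1$, and $K=1$.

Both sides of \eqref{idB} are holomorphic in $P$ on the connected manifold where $P$ and $\tilde P$ are both generic. They agree on $\mc U$, so by Section~\ref{sec:U} they agree on this manifold.

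It remains to allow distributions supported at special points. By \eqref{idB}, $\taut$ extends holomorphically to the set where at least one of $P$, $\tilde P$ is generic. The complement is finite over each $\bt$, so it has codimension two. The hypersurface $\mc M$ is smooth outside it, hence normal, and $\taut$ extends holomorphically to all of $\mc M$. Both identities then hold everywhere by continuity.\footnote{They also pass by continuity to $2\theta_\nu\in\mathbb Z$, after removing the factor $\prod_\nu E(2\theta_\nu)^{-1}$, which is common to both channels and may be singular there.}
\end{proof}

\section{Example: the analytic Liouville theory}

The free field, Runkel-Watts and Ashkin-Teller correlators come in \cite{GS} from strictly invariant distributions, to which Theorem~\ref{main} applies directly. For the analytic Liouville correlator
\begin{equation}\label{AL}
\mc F^{AL}_{\bt}(t,\bar t)=\int_{ih+\mathbb R}d\sigma\;\Phi(\theta_0,\theta_t,\sigma)\Phi(\sigma,\theta_1,\theta_\infty)\,\mc B(\bt;\sigma;t)\,\mc B(\bt;\sigma;\bar t\,),\qquad h\in\mathbb R\setminus\{0\},
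\end{equation}
the argument of \cite{GS} tracks an integration cycle through the change of coordinates. In the variables $x,y$ the cycle can be chosen symmetric from the start.

\begin{corollary}[{\cite{GS}}]
The function \eqref{AL} is independent of $h$, single-valued and crossing invariant.
\end{corollary}

\begin{proof}
For $f$ holomorphic on the fibre over $\bt$, let $f_0$ be the constant term of its Laurent series in $s$. It is an even, $1$-periodic holomorphic function of $\sigma\notin\frac12\mathbb Z$. Define
\begin{equation}\label{mu}
\int d\mu_{\bt}\,f=\int_{ih}^{ih+1}f_0\,d\sigma=\frac1{2\pi i}\oint_{|x|=L}\frac{f_0\,dx}{\sqrt{x^2-4}},
\end{equation}
where $L$ is large and $\sqrt{x^2-4}\sim x$. This does not depend on $h$. For $f=\taut$ the sum over $n$ in $f_0$ unfolds the segment into the line $ih+\mathbb R$ and gives \eqref{AL}. The twist $b_{0t}^2$ only rescales $s$, so it preserves \eqref{mu}.

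For $|x|,|y|\geq L$ we have $\Delta=x^2y^2(1+O(L^{-2}))$, so there is a single-valued root $\sqrt\Delta\sim xy$. Fix $x$ with $|x|=L$. On either sheet $q=\pm\sqrt\Delta$, the circle $|y|=L$ is a closed curve in the $s$-plane, along which $dy/\sqrt\Delta$ is a constant multiple of $ds/s$, by \eqref{yq} and \eqref{s}. Therefore
\[
\oint_{|y|=L}\frac{f\,dy}{\sqrt\Delta}=f_0\oint_{|y|=L}\frac{dy}{\sqrt\Delta}=\frac{2\pi i\,f_0}{\sqrt{x^2-4}},
\]
because the coefficient of $y^2$ in $\Delta$ is $x^2-4$. For either sign, then,
\[
\int d\mu_{\bt}\,f=\frac1{(2\pi i)^2}\oint_{|x|=L}\oint_{|y|=L}f\big(x,y,\pm\sqrt\Delta\big)\,\frac{dy\,dx}{\sqrt\Delta}.
\]
By \eqref{cross}, $b_{st}$ exchanges $x$ with $y$, preserves $\sqrt\Delta$ and exchanges the two sheets. So \eqref{weak} holds for $b_{st}$ as well, and Theorem~\ref{main} applies.
\end{proof}

\section{Conclusions}

Crossing invariance at $c=1$ comes down to the formula $d\log\taut=\alpha$ for unitary monodromy, whose right side involves no choice of channel. The proof needs no generating function between the channels, no dilogarithm or volume identities, and no special solution of Painlev\'e VI to fix a constant. We end with two remarks.

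\begin{enumerate}
\item Identity \eqref{idB} is equivalent to the product formula \cite[(4.9)]{ILT}, which is thus a consequence of our argument. The Liouville structure constants appear in it because $d\log\Phi$ is the value of $\alpha$ on a three-punctured sphere.
\item For unitary monodromy the method gives the modulus of the connection constant and nothing about its phase. The phase plays no role in Theorem~\ref{main}, but it enters the fusion kernel of \cite{ILT}, for which the computation of \cite{ILP} is still needed.
\end{enumerate}

\end{document}
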